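\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Intersection $K$-theory via the slice filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\IK}{\mathcal{IK}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\tw}[1]{\langle #1\rangle}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\im}{im}
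\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\begin{abstract}
We attach a rational spectrum $\IK(S,L)$ to every complex variety $S$ and every local system $L$ with finite monodromy on a dense open subset. For every proper map $f:X\to S$ with $X$ smooth, we construct a finite perverse filtration on the rational $K$-theory of $X$. Both come from a middle perversity version of Voevodsky's slice filtration.

We prove the decomposition theorem in $K$-theory, in all degrees, for all semismall maps and for projective maps with Artin--Tate fibers. P\u adurariu conjectured the semismall case for graded groups defined through a different filtration. We show that his conjecture fails for that filtration and holds for ours.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:X\to S$ be a proper map from a smooth complex variety. The decomposition theorem \cite{BBD} expresses the cohomology of $X$ through intersection cohomology groups of subvarieties of $S$, each of which is defined without reference to $f$. P\u adurariu \cite{P} looked for the same structure in algebraic $K$-theory. He proposed perverse filtrations and intersection $K$-groups at the level of $\gr^\cdot K_\cdot$, the associated graded for the codimension of support. He conjectured a decomposition theorem for semismall maps, and he treated $K_0$ when the covers of the relevant strata have small resolutions. A construction before passing to $\gr^\cdot$ was left as an open problem \cite[Subsection 1.6]{P}.

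We give such a construction with rational coefficients, and we prove the decomposition theorem for all semismall maps and all groups $K_m$. A new construction is needed even at the graded level, because the conjecture is false for the groups of \cite{P}. From now on, $K$-theory, Chow groups, and cohomology have coefficients in $\Q$.

\subsection{The perverse filtration in $K$-theory}
Let $DM(S)$ be the category of rational motives over $S$. A motive $M$ has a $K$-theory spectrum $K(S,M)$, and $K(S,f_*\one_X)=K(X)$. For $w\in\mathbb{Z}$, let $\M^{\leq w}(S)$ be the subcategory generated under colimits and shifts by the motives
\begin{equation}\label{gens}
\pi_!\one_T(b),\quad\text{where }\pi:T\to S\text{ and }\dim (T\times_ST)-2b\leq w.
\end{equation}
Let $\sigma^{\leq w}$ be the right adjoint of its inclusion in $DM(S)$. Over a point, this is Voevodsky's slice filtration \cite{Vo,HK}. For $n=\dim X$, define
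\[\cP^{\leq i}_fK_m(X):=\im\big(K_m(S,\sigma^{\leq n+i}f_*\one_X)\to K_m(X)\big).\]

\begin{thm}\label{A}
Let $f:X\to S$ be proper with $X$ smooth, and let $s=\dim (X\times_SX)-\dim X$. The following hold for every $m$.

(a) We have $\cP_f^{\leq -s-1}K_m(X)=0$ and $\cP_f^{\leq s}K_m(X)=K_m(X)$.

(b) Let $h:Y\to X$ be proper with $Y$ smooth, $g=fh$, and $c=\dim X-\dim Y$. Pullback and the Gysin map restrict to
\[h^*:\cP_f^{\leq i-c}K_m(X)\to\cP_g^{\leq i}K_m(Y),\qquad h_!:\cP_g^{\leq i-c}K_m(Y)\to\cP_f^{\leq i}K_m(X).\]

(c) The Chern character sends $\cP^{\leq i}_fK_m(X)$ to the $i$th step of the perverse filtration, in singular cohomology and in absolute Hodge cohomology.
\end{thm}

The Gysin map is the pushforward corrected by a Todd class. This correction cannot be avoided, see Subsection \ref{todd}.

\subsection{Intersection $K$-theory}
Let $S$ be a variety of dimension $d$, let $j:U\to S$ be a smooth dense open subset, and let $L$ be a local system on $U$ with finite monodromy. Define
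\[\I_S(L):=\sigma^{\leq d}j_*L,\qquad \IK(S,L):=K(S,\I_S(L)).\]
We omit $L$ when $L=\Q$. The homotopy groups $\IK_m(S,L)$ are sums of weight pieces $\IK^{(p)}_m(S,L)$ and carry a codimension filtration, see Section \ref{s2}.

\begin{thm}\label{B}
The spectrum $\IK(S,L)$ does not depend on $U$, and $\IK(S)=K(S)$ for $S$ smooth. It has smooth pullbacks, and it satisfies \'etale descent and homotopy invariance. There are natural maps
\begin{gather*}
\mathfrak{c}:\IK^{(p)}_m(S,L)\to IH^{2p-m}(S,L),\\
K_m(S)\to\IK_m(S)\to G_m(S),\\
\IK_m(S,L)\otimes\IK_{m'}(S,L^\vee)\to G_{m+m'}(S).
\end{gather*}
The cycle map $\mathfrak{c}$ takes the last pairing to the intersection pairing with values in Borel--Moore homology.
\end{thm}

\subsection{The decomposition theorem}\label{rel}
Let $f$, $n$, and $s$ be as above. Call a closed subvariety $V\subset f(X)$ \textit{relevant} if the fiber over its generic point has dimension $\frac12(n+s-\dim V)$. There are finitely many relevant subvarieties $S_a$, $a\in A$. Let $L_a$ be the local system on a dense open subset of $S_a$ spanned by the top dimensional components of the fibers, and let $c_a=\frac12(n-s-\dim S_a)$. The map $f$ is semismall when $s=0$, and then $c_a$ is the codimension of $f^{-1}(S_a)$.

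\begin{thm}\label{C}
Let $f:X\to S$ be a proper semismall map with $X$ smooth. There is a canonical equivalence of spectra
\[K(X)\simeq\bigoplus_{a\in A}\IK(S_a,L_a),\]
compatible with the cycle maps. For all $j$ and $m$, it induces an isomorphism
\[\gr^jK_m(X)\cong\bigoplus_{a\in A}\gr^{j-c_a}\IK_m(S_a,L_a).\]
\end{thm}

Corollary \ref{equi} is a version for completed equivariant $K$-theory.

We also treat maps which are not semismall. Say that $f$ is \textit{Artin--Tate} if $S$ has a stratification such that $f_*\one_X$ becomes a mixed Tate motive on a finite \'etale cover of each stratum. Toric maps and Bott--Samelson resolutions are examples.

\begin{thm}\label{Dthm}
Let $f:X\to S$ be projective with $X$ smooth.

(a) We have $\cP^{\leq -s}_fK_m(X)\cong\bigoplus_{a\in A}\IK_m(S_a,L_a)$ for every $m$.

(b) Assume that $f$ is Artin--Tate. Then $Rf_*\Q_X\cong\bigoplus_b IC_{V_b}(L_b)[-2c_b]$, where the $L_b$ have finite monodromy and $IC_V(L)$ extends $L$ placed in degree $0$. Correspondingly,
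\[K(X)\simeq\bigoplus_b\IK(V_b,L_b).\]
The step $\cP^{\leq i}_f$ is the sum of the terms with $\dim V_b+2c_b\leq n+i$.
\end{thm}

\subsection{The conjectures of P\u adurariu}
The groups of \cite{P} are quotients of a step of a filtration on $\gr^\cdot K_\cdot(X)$ by classes which come from proper subvarieties of $S$. The same recipe applies to $\cP$. The subgroup $\widetilde{\cP}^{\leq i}_f\subset\cP^{\leq i}_f$ of such classes is defined in Subsection \ref{resol}.

\begin{thm}\label{E}
(a) With the filtrations as defined in \cite{P}, both Theorem 1.1 and Conjecture 1.3 of \cite{P} fail for $K_0$ of a small resolution of a projective fivefold. Conjecture 5.1 of \cite{P} fails for $K_2$ of a small resolution of a threefold, however one restricts the correspondences used there.

(b) Let $f:X\to S$ be a proper surjection of relative dimension $e$ onto a variety, with $X$ smooth. Let $L$ be the local system of components of the general fibers. Then
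\[\cP^{\leq -e}_f\gr^jK_m(X)\big/\widetilde{\cP}^{\leq -e}_f\gr^jK_m(X)\]
depends only on $(S,L)$. It equals $\gr^j\IK_m(S,L)$ whenever $(S,L)$ is one of the pairs $(S_a,L_a)$ of a semismall map.
\end{thm}

By (b) and Theorem \ref{C}, Conjectures 1.3 and 5.2 of \cite{P} hold in full once the filtration used there is replaced by $\cP$.

\subsection{Intersection motives}
De Cataldo--Migliorini \cite{dCM} constructed algebraic projectors for the summands of a semismall map. They described these summands in terms of the strata when the covers have small or semismall models. Theorem \ref{C} needs no such model: it identifies every summand with an invariant defined for all pairs $(S,L)$. Likewise, motivic decompositions for Tate fibers are studied by Cavicchi--D\'eglise--Nagel \cite{CDN}, and the point of Theorem \ref{Dthm}(b) is the identification of the summands.

Corti--Hanamura \cite{CH1,CH2} defined intersection Chow groups and proved a decomposition theorem assuming conjectures of Grothendieck and Murre. Friedlander--Ross \cite{FR} defined groups of cycles subject to perversity conditions. Wildeshaus \cite{Wi} characterized the motivic intersection complex, whose existence is open in general. Vaish \cite{Va} and Rastogi--Vaish \cite{RV} constructed it for threefolds. Eberhardt \cite{Eb} treated $K$-theory for certain stratified varieties, and Hone--Williamson \cite{HW} treated topological ring spectra.

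Our definition is modeled on Morel's formula for the intersection complex as a weight truncation of $j_*L$ \cite{Mo}. Ayoub--Zucker \cite{AZ} and Vaish \cite{Va} lifted special cases of her truncations to motives, and relative slice filtrations adapted to a dimension function appear in \cite{BD}. We use the bound \eqref{gens} as a substitute for weights in all dimensions. The main tool is Proposition \ref{key}. It extends to mapping spectra the observation, used in \cite{dCM}, that top dimensional cycles are determined by their homology classes.

Our results have the following limits. The theory is rational, and its equivariant version is completed. The motive $f_*\one_X$ of a general proper map is not a sum of twists of motives $\I_V(L)$, as a curve of positive genus over a point shows. Finally, $\I_S$ is not always the conjectural motivic intersection complex, see Subsection \ref{cone}.

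\subsection{Outline of the paper}
Section \ref{s2} collects facts on motives and Hodge modules. Theorem \ref{A} is proved in Section \ref{s3}, Theorem \ref{B} in Section \ref{s4}, and Theorems \ref{C} and \ref{Dthm} in Section \ref{s5}. Theorem \ref{E}(b) follows from Theorem \ref{quot} and Corollary \ref{explicit}. Section \ref{s6} contains the examples of Theorem \ref{E}(a).

\section{Preliminary material}\label{s2}

\subsection{Notations and conventions}
Schemes are separated and of finite type over $\C$, and $a_S$ is the structure map of $S$. Varieties are integral. Smooth schemes have pure dimension, but may be disconnected. Functors are derived, and $\map$ is the mapping spectrum of a stable $\infty$-category.

For $\pi:T\to S$, put $\delta(\pi):=\dim (T\times_ST)$. Write $\dim v$ for the dimension of the closure of a point $v$. For a second map $\pi':T'\to S$, the dimension of $T\times_ST'$ is the maximum of $\dim v+\dim T_v+\dim T'_v$ over $v\in S$. Hence
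\begin{equation}\label{delta}
\delta(\pi)=\max_{t\in T}\big(2\dim t-\dim\pi(t)\big),\qquad 2\dim (T\times_ST')\leq\delta(\pi)+\delta(\pi').
\end{equation}

\subsection{Motives and $K$-theory}
We use the compactly generated stable categories $DM(S)$ and their six operations \cite{CD}. Put $M\tw{p}:=M(p)[2p]$ and $\omega_S:=a_S^!\one$. If $u$ is smooth of relative dimension $r$, then $u^!=u^*\tw{r}$. The six operations preserve compact objects, and $\D=\underline{\Hom}(-,\omega_S)$ is a duality on compact objects which exchanges $u_*$ and $u_!$ \cite[Section 15.2]{CD}. For $Y$ smooth,
\begin{equation}\label{chow}
\Hom(\one_Y[m],\one_Y\tw{p})=CH^p(Y,m).
\end{equation}
This group is zero if $m<0$, if $p<0$, or if $p=0$ and $m\neq0$.

The Chern character identifies the motive representing homotopy invariant $K$-theory with $\bK:=\bigoplus_{p\in\mathbb{Z}}\one\tw{p}$, see \cite[Section 14]{CD} and \cite{Ci}. For $M\in DM(S)$, define
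\[K(S,M):=\map(\one_S,M\otimes a_S^*\bK).\]
Its $m$th homotopy group is the sum of the groups $K_m^{(p)}(S,M):=\Hom(\one_S[m],M\tw{p})$. We have $K(S,M\tw{c})\simeq K(S,M)$, and $K(S,f_*\one_X)=K(X)$ for $X$ smooth. Further, $K^{(p)}_m(S,\omega_S)=CH_{-p}(S,m)$, so $K_m(S,\omega_S)\cong G_m(S)$ by Bloch's Riemann--Roch theorem \cite{Bl1}.

Compact motives carry a weight structure \cite{Bo,He}, and we call its objects of weight zero \textit{Chow motives}. They include the retracts of $f_*\one_X\tw{c}$ for $f$ proper and $X$ smooth. Let $N$ and $N'$ be Chow motives and let $\iota$ be a closed immersion. Then $\iota^*N$ has weights $\leq0$ and $\iota^!N'$ has weights $\geq0$, so $\Hom(\iota^*N,\iota^!N'[1])=0$. By localization, \textit{every map $N|_U\to N'|_U$ on an open subset extends to $S$}, compare \cite{Wi}. The same weight bounds show that a Chow motive supported on a closed subset $V$ is a Chow motive on $V$.

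\subsection{Filtrations in $K$-theory}
Let $\tau_{\geq r}$ be the connective cover for the homotopy $t$-structure on $DM(\Spec\C)$ \cite{Deg}. Define
\[F^jK_m(S,M):=\im\big(\pi_m\map(\one_S,M\otimes a_S^*\tau_{\geq m+j}\bK)\to K_m(S,M)\big),\]
and put $\gr^j:=F^j/F^{j+1}$. These are additive functors of $M$.

Let $M=f_*\one_X$ with $f$ proper and $X$ smooth. By the projection formula, $F^\cdot$ is then the filtration of the Brown--Gersten spectral sequence $H^j(X,\mathcal{K}_{m+j})\Rightarrow K_m(X)$. For smooth $X$, this is the filtration by codimension of support \cite{GS}.

The functor $(1)[1]$ is $t$-exact, so $(\tau_{\geq r}\bK)\tw{-c}=\tau_{\geq r-c}\bK$. Therefore
\begin{equation}\label{shift}
F^jK_m(S,M\tw{-c})=F^{j-c}K_m(S,M).
\end{equation}

\subsection{Mixed Hodge modules}
Let $DH(S)$ be the ind-completion of the bounded derived category of mixed Hodge modules \cite{Sa}. Its cohomology functors $\cH^k$ correspond to perverse cohomology. Tubach \cite{T} constructed symmetric monoidal, colimit preserving functors
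\[\rho:DM(S)\to DH(S)\]
which preserve compact objects, commute with the six operations on them, and lift the Betti realization.

We use the following results of Saito \cite[Section 4.5]{Sa}. A complex has weights $\leq w$ if each $\cH^k$ has weights $\leq w+k$, and similarly for $\geq w$. The functors $u^*$ and $u_!$ preserve weights $\leq w$, while $u_*$ and $u^!$ preserve weights $\geq w$. Pure modules are semisimple. If a module $B$ has weights $\leq b$ and a module $B'$ has weights $\geq b'$, then
\begin{equation}\label{ext}
\mathrm{Ext}^k(B,B')=0\quad\text{for }b<b'+k.
\end{equation}

Following Morel \cite{Mo}, let $\W^{\leq w}(S)\subset DH(S)$ be generated under colimits and \textit{all} shifts by the modules of weights $\leq w$. Let $\W^{>w}(S)$ be its right orthogonal. By \eqref{ext}, $\W^{>w}$ contains every bounded complex whose cohomology modules have weights $>w$.

For $\pi:T\to S$, the sheaf $R^k\pi_!\Q$ is supported where the fibers have dimension $\geq k/2$. This locus has dimension at most $\delta(\pi)-k$. Thus $\cH^k(\pi_!\Q_T)=0$ for $k>\delta(\pi)$. Since $\cH^k(\pi_!\Q_T)$ has weights $\leq k$, we get
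\begin{equation}\label{wt}
\pi_!\Q_T\in\W^{\leq\delta(\pi)}(S).
\end{equation}
Let $f:X\to S$ be proper, with $X$ smooth of dimension $n$ and $\delta(f)=n+s$. The same bound and duality show that
\begin{equation}\label{pure}
\cH^k(f_*\Q_X)\text{ is pure of weight }k,\text{ and is zero unless }|k-n|\leq s.
\end{equation}
The $i$th step of the perverse filtration is the image of the cohomology of ${}^p\tau^{\leq n+i}f_*\Q_X$.

Let $L$ be a local system with finite monodromy on a smooth variety $U$. It comes from a representation $L_0$ of the group $G$ of a finite \'etale Galois cover $h:U'\to U$. We also write $L$ for the motive $(h_*\one_{U'}\otimes L_0)^G$ and for its realization, which is a variation of type $(0,0)$. The motive $L$ is a retract of a sum of copies of $h_*\one_{U'}$. If $U$ is dense in $V$ and has dimension $d$, we normalize $IC_V(L)$ so that $IC_V(L)[d]$ is a Hodge module of weight $d$.

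\section{The perverse filtration in $K$-theory}\label{s3}

\subsection{The functors $\sigma^{\leq w}$}
The category $\M^{\leq w}(S)$ is generated by the compact objects \eqref{gens}, so its inclusion has an exact right adjoint $\sigma^{\leq w}$. The cone of $\sigma^{\leq w}N\to N$ lies in the right orthogonal $\M^{>w}(S)$. By definition, $\M^{\leq w}\tw{-c}=\M^{\leq w+2c}$, and so
\begin{equation}\label{twist}
\sigma^{\leq w+2c}(N\tw{-c})=(\sigma^{\leq w}N)\tw{-c}.
\end{equation}
By \eqref{wt}, we have
\begin{equation}\label{real}
\rho\big(\M^{\leq w}(S)\big)\subset\W^{\leq w}(S).
\end{equation}

\begin{prop}\label{amp}
Let $u:S'\to S$ have fibers of dimension at most $r$.

(a) The functors $u^*$ and $u_!$ send $\M^{\leq w}$ to $\M^{\leq w+r}$. The functors $u_*$ and $u^!$ send $\M^{>w}$ to $\M^{>w-r}$.

(b) If $u$ is finite, then $u_*\sigma^{\leq w}=\sigma^{\leq w}u_*$. If $u$ is smooth of relative dimension $r$, then $u^*\sigma^{\leq w}=\sigma^{\leq w+r}u^*$.
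\end{prop}

\begin{proof}
Base change along $u$ raises $\dim (T\times_ST)$ by at most $r$. For $\pi:T\to S'$ and $t\in T$, we have $\dim u\pi(t)\geq\dim\pi(t)-r$, so $\delta(u\pi)\leq\delta(\pi)+r$ by \eqref{delta}. This proves the first half of (a), and the second half follows by adjunction.

If $u$ is finite, then $u_*=u_!$ preserves both $\M^{\leq w}$ and $\M^{>w}$. If $u$ is smooth, then $u^*=u^!\tw{-r}$ sends $\M^{\leq w}$ to $\M^{\leq w+r}$ and $\M^{>w}$ to $\M^{>w+r}$. This gives (b).
\end{proof}

\subsection{Comparison with Hodge modules}

\begin{prop}\label{key}
Let $M\in\M^{\leq w}(S)$ and $M'\in\M^{\leq -w}(S)$. Then
\[\rho:\map(M\otimes M',\omega_S)\to\map(\rho M\otimes\rho M',\rho\,\omega_S)\]
is an equivalence.
\end{prop}

\begin{proof}
Both sides take colimits in $M$ or $M'$ to limits. We may thus assume that $M=\pi_!\one_T(b)$ and $M'=\pi'_!\one_{T'}(b')$ are generators. Then $M\otimes M'=q_!\one_Z(k)$, where $q:Z=T\times_ST'\to S$ and $k=b+b'$. By \eqref{delta},
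\[2\dim Z\leq (w+2b)+(-w+2b')=2k.\]
So it suffices to treat $\map(q_!\one_Z(k),\omega_S)$ for any $q:Z\to S$ with $\dim Z\leq k$.

By localization, we may assume that $Z$ is smooth and connected, of dimension $z\leq k$. By adjunction, the map in question is a shift of
\[\map\big(\one_Z,\one_Z(z-k)\big)\to\map\big(\Q_Z[z],\Q_Z(z-k)[z]\big).\]
The Hodge modules on the right are pure of weights $z$ and $z+2(k-z)$. If $z<k$, both sides vanish by \eqref{chow} and \eqref{ext}. If $z=k$, the same two statements show that both sides are $\Q$ in degree zero, generated by the identity.
\end{proof}

Call $N\in DM(S)$ \textit{$w$-visible} if $\map(M,N)\to\map(\rho M,\rho N)$ is an equivalence for all $M\in\M^{\leq w}(S)$. This property passes to retracts and to smaller values of $w$.

\begin{cor}\label{vis}
(a) If $N$ is compact and $\D N\in\M^{\leq -w}$, then $N$ is $w$-visible.

(b) Let $g:Y\to S$ be any map, with $Y$ smooth of dimension $n$. Then $g_*\one_Y$ is $(2n-\delta(g))$-visible.
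\end{cor}

\begin{proof}
For (a), use $\map(M,N)=\map(M\otimes\D N,\omega_S)$ and Proposition \ref{key}. For (b), note that $\D g_*\one_Y=g_!\one_Y\tw{n}$ lies in $\M^{\leq\delta(g)-2n}$.
\end{proof}

The restriction of $\rho$ to $\M^{\leq w}(S)$ preserves colimits, so it has an exact right adjoint
\[\Psi_w:DH(S)\to\M^{\leq w}(S).\]
These functors are compatible with twists as in \eqref{twist}. By \eqref{real} and the Yoneda lemma,
\begin{equation}\label{psi}
\Psi_w(\W^{>w})=0,\qquad\sigma^{\leq w}N\xrightarrow{\ \sim\ }\Psi_w(\rho N)\ \text{ if }N\text{ is }w\text{-visible}.
\end{equation}

\subsection{Properties of the perverse filtration}\label{todd}

\begin{proof}[Proof of Theorem \ref{A}]
(a) The motive $f_*\one_X=f_!\one_X$ is a generator of $\M^{\leq n+s}$. It is $(n-s)$-visible by Corollary \ref{vis}, and its realization lies in $\W^{>n-s-1}$ by \eqref{pure}. Using \eqref{psi}, we get
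\begin{equation}\label{bounds}
f_*\one_X\in\M^{\leq n+s}\cap\M^{>n-s-1}.
\end{equation}

(b) Pullback is induced by the unit $f_*\one_X\to g_*\one_Y$. Apply $\sigma^{\leq n+i-c}$ to this map, and note that $n+i-c=\dim Y+i$. Since $h^!\one_X=\one_Y\tw{-c}$, there is also a counit $g_*\one_Y\tw{-c}\to f_*\one_X$, which by definition induces $h_!$. Apply $\sigma^{\leq n+i}$ to it and use \eqref{twist}.

(c) The Chern character is obtained by applying $\rho$ to maps $\one_S[m]\to f_*\one_X\tw{p}$. We have $\rho\sigma^{\leq n+i}f_*\one_X\in\W^{\leq n+i}$ by \eqref{real}, and ${}^p\tau^{>n+i}f_*\Q_X\in\W^{>n+i}$ by \eqref{pure}. Hence $\rho\sigma^{\leq n+i}f_*\one_X\to f_*\Q_X$ factors through ${}^p\tau^{\leq n+i}f_*\Q_X$.
\end{proof}

Let $\cP^{\leq i}_f\gr^jK_m(X)$ be the image of $\gr^jK_m(S,\sigma^{\leq n+i}f_*\one_X)$. The proofs of (a) and (b) apply to it unchanged.

\smallskip
\textbf{Remark.} For $X$ and $Y$ quasi-projective, Riemann--Roch \cite{Gi} gives $h_!(y)=h_*(y\theta)$, where $\mathrm{ch}(\theta)=\mathrm{td}(T_Y-h^*T_X)^{-1}$. Thus $h_!=h_*$ on $\gr^\cdot K_\cdot$. No finite filtration on $K$-theory itself satisfies (b) with $h_*$ in place of $h_!$. Indeed, for $h:\PP^1\to\Spec\C$, the identity map $h_*h^*$ of $K_0(\C)$ would lower it by two.

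\subsection{The case of a point}

\begin{prop}\label{point}
Let $Y$ be smooth. The group $K_0^{(p)}(\Spec\C,\sigma^{\leq w}a_{Y*}\one_Y)$ is $CH^p(Y)$ if $2p\leq w$, and is zero otherwise.
\end{prop}

\begin{proof}
If $2p\leq w$, then $\one\tw{-p}\in\M^{\leq w}$, and the claim follows by adjunction.

Over a point, $\M^{\leq0}=\M^{\leq1}$ is generated by the motives $M(T)=a_{T!}\one_T\tw{\dim T}$ of smooth varieties and their positive twists. It is therefore the category of effective motives \cite{HK}. Put $q=\lfloor w/2\rfloor$ and $E=\sigma^{\leq0}(a_{Y*}\one_Y\tw{q})$, so that $\sigma^{\leq w}a_{Y*}\one_Y=E\tw{-q}$. For $T$ smooth, $\pi_m\map(M(T),E)=CH^q(T\times Y,m)$ vanishes for $m<0$. The effective motive $E$ is thus connective for the homotopy $t$-structure. If $p>q$, then $E\tw{p-q}$ is $1$-connective, so $\Hom(\one,E\tw{p-q})=0$.
\end{proof}

For $Y$ proper, this is the filtration on $K_0$ described in \cite[Subsection 3.7.1]{P}.

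\section{Intersection $K$-theory}\label{s4}

\subsection{Definition of intersection $K$-theory}
Let $V\subset S$ be closed, reduced, and of pure dimension $d$. Let $U$ be a smooth dense open subset of $V$, with inclusion $j:U\to S$, and let $L$ be a local system on $U$ with finite monodromy. Put
\[\I_V(L):=\sigma^{\leq d}j_*L.\]
By Proposition \ref{amp}(b), this is the direct image of the motive defined by the same formula on $V$. So $\IK(V,L)=K(S,\I_V(L))$, and by the projection formula the filtration $F^\cdot$ is also independent of $S$.

\begin{prop}\label{char}
There is a canonical equivalence $\I_V(L)\simeq\Psi_d\big(IC_V(L)\big)$. In particular, $\I_V(L)$ does not change when $U$ is made smaller.
\end{prop}

\begin{proof}
The motive $j_*L$ is a retract of a sum of motives $g_*\one_{U'}$, with $U'$ smooth of dimension $d$ and $g$ quasi-finite. It is $d$-visible by Corollary \ref{vis}, so $\I_V(L)\simeq\Psi_d(j_*L)$ by \eqref{psi}.

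We now use Morel's argument \cite{Mo}. Let $\iota$ be the inclusion of $V\setminus U$ and let $B=IC_V(L)[d]$. The fiber of $B\to j_*L[d]$ is $\iota_*\iota^!B$. This complex has weights $\geq d$ and lives in perverse degrees $\geq1$, so its cohomology modules have weights $>d$. Therefore $\Psi_d$ kills it.
\end{proof}

In the rest of this section, we take $V=S$.

\begin{prop}\label{basic}
(a) We have $\I_S(L)|_U=L$. If $u:S'\to S$ is smooth of pure relative dimension, then $u^*\I_S(L)=\I_{S'}(u^*L)$.

(b) Let $\iota:Z\to S$ be closed and nowhere dense. Then $\iota^!\I_S(L)\in\M^{>d}(Z)$.

(c) If moreover $\mathrm{codim}\,Z\geq2p$, then $\IK_m^{(p)}(S,L)\cong\IK_m^{(p)}(S\setminus Z,L)$.
\end{prop}

\begin{proof}
Part (a) follows from Proposition \ref{amp}(b), smooth base change, and $L\in\M^{\leq d}(U)$.

For (b), choose $U$ disjoint from $Z$, so that $\iota^!j_*L=0$. The fiber of $\I_S(L)\to j_*L$ lies in $\M^{>d}$, and $\iota^!$ preserves $\M^{>d}$ by Proposition \ref{amp}(a).

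In (c), we have $\one_Z\tw{-p}\in\M^{\leq d}(Z)$. Thus $\map(\one_Z,\iota^!\I_S(L)\tw{p})=0$ by (b), and we conclude by localization.
\end{proof}

\subsection{Cycle maps and the intersection pairing}

\begin{proof}[Proof of Theorem \ref{B}]
Independence of $U$ is Proposition \ref{char}. For $S$ smooth, take $U=S$ to get $\I_S=\one_S$. For any motive $M$ on $S$, the presheaf $(u:S'\to S)\mapsto K(S',u^*M)$ on smooth $S$-schemes satisfies \'etale descent and is invariant under passing to vector bundles. For $M=\I_S(L)$, its values are $\IK(S',u^*L)$ by Proposition \ref{basic}(a).

By Proposition \ref{char}, the counit of the adjunction is a map
\begin{equation}\label{counit}
\rho\,\I_S(L)\to IC_S(L).
\end{equation}
A class $\one_S[m]\to\I_S(L)\tw{p}$ thus gives a map $\Q_S\to IC_S(L)(p)[2p-m]$. Forgetting the Hodge structure defines $\mathfrak{c}$.

We have $\I_S(L)\in\M^{\leq d}$ and $\I_S(L^\vee)\tw{d}\in\M^{\leq -d}$. By Proposition \ref{key}, there is a unique map
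\[\I_S(L)\otimes\I_S(L^\vee)\to\omega_S\tw{-d}\]
whose realization is obtained from \eqref{counit} and the duality between $IC_S(L)$ and $IC_S(L^\vee)$. It induces pairings
\[\IK^{(p)}_m(S,L)\otimes\IK^{(q)}_{m'}(S,L^\vee)\to CH_{d-p-q}(S,m+m')\subset G_{m+m'}(S),\]
which are compatible with $\mathfrak{c}$ by construction.

Finally, $\one_S\in\M^{\leq d}$, so $\one_S\to j_*\one_U$ lifts uniquely to a map $\one_S\to\I_S$. Pairing with this lift gives $\I_S\to\omega_S\tw{-d}$. We obtain $K_m(S)\to K_m(S,\one_S)\to\IK_m(S)\to G_m(S)$.
\end{proof}

\subsection{Intersection $K$-theory and resolutions}\label{resol}
Let $S$ be a variety of dimension $d$. Let $f:X\to S$ be a proper surjection with $X$ smooth of dimension $n=d+e$, and let $L$ be the restriction of $R^0f_*\Q$ to a small dense open subset.

Let $\mathsf{K}$ be one of the functors $K_m(S,-)$ and $\gr^jK_m(S,-)$, and put $\mathsf{K}(X):=\mathsf{K}(f_*\one_X)$. For a closed subset $\iota:Z\to S$, the spectrum $K(S,\iota_*\iota^!f_*\one_X)$ is the $K$-theory of $X$ with supports in $f^{-1}(Z)$. In analogy with \cite[Subsection 4.1]{P}, define
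\[\widetilde{\cP}^{\leq i}_f\mathsf{K}(X):=\sum_{Z\subsetneq S}\im\big(\mathsf{K}(\sigma^{\leq n+i}\iota_*\iota^!f_*\one_X)\to\mathsf{K}(X)\big).\]
For $e=0$, the corresponding subgroup in \cite{P} is further intersected with the kernel of the map to $G$-theory. This is not needed here. Indeed, $\omega_Z\tw{-d}\in\M^{>d}$ by Proposition \ref{amp}(a) for $a_Z$, so the Gysin map $f_*\one_X\to\omega_S\tw{-d}$ kills $\widetilde{\cP}^{\leq0}_f$.

\begin{thm}\label{quot}
The quotient $\cP^{\leq -e}_f\mathsf{K}(X)\big/\widetilde{\cP}^{\leq -e}_f\mathsf{K}(X)$ depends only on $(S,L)$, up to canonical isomorphism. If $\I_S(L)$ is a Chow motive, it equals $\mathsf{K}(\I_S(L))$.
\end{thm}

\begin{proof}
For $N\in DM(S)$, put
\[Q(N):=\im\mathsf{K}(\sigma^{\leq d}N)\Big/\sum_{Z\subsetneq S}\im\mathsf{K}(\sigma^{\leq d}\iota_*\iota^!N),\]
with images taken in $\mathsf{K}(N)$. This is an additive functor, and the quotient in the statement is $Q(f_*\one_X)$. By Proposition \ref{basic}(b), $Q(\I_S(L))=\mathsf{K}(\I_S(L))$.

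Let $\phi:N\to N'$ be a map such that $\sigma^{\leq d}\phi$ vanishes on a dense open set $S\setminus Z$. Then $\sigma^{\leq d}N\to N'$ factors through $\iota_*\iota^!N'$, and hence through $\sigma^{\leq d}\iota_*\iota^!N'$. So $Q(\phi)=0$. It follows that, for any $\phi$, the map $Q(\phi)$ depends only on the restriction of $\sigma^{\leq d}\phi$ to a dense open set.

Choose a smooth dense open set $U$ over which $f$ is smooth, with Stein factorization $X_U\to U'\to U$. Pullback from $U'$ gives a map $\alpha:L\to f_*\one_X|_U$. Its source and target are $d$-visible, and the cone of $\rho\alpha$ lies in $\W^{>d}$. By \eqref{psi}, $\sigma^{\leq d}\alpha$ is an equivalence. After shrinking $U$, some finite \'etale cover of $U'$ factors through $X_U$. Its normalized trace gives a left inverse $\beta$ of $\alpha$.

Thus $N=f_*\one_X$ is a Chow motive with maps $\alpha:L\to N|_U$ and $\beta:N|_U\to L$ which become mutually inverse after applying $\sigma^{\leq d}$. If $\I_S(L)$ is a Chow motive, it has the same property, with $\alpha=\beta=\mathrm{id}$. Given two such triples $(N,\alpha,\beta)$ and $(N',\alpha',\beta')$, extend $\alpha'\beta$ and $\alpha\beta'$ to maps over $S$. By the second paragraph, these induce inverse isomorphisms between $Q(N)$ and $Q(N')$, which do not depend on $\beta$, $\beta'$, or the extensions.
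\end{proof}

\subsection{Equivariant intersection $K$-theory}\label{eqdef}
Let a connected linear algebraic group $G$ act linearly on a quasi-projective variety $S$, and let $L$ be equivariant. We follow \cite{EG1}. Choose an open subset $E$ of a representation $W$ which has a principal bundle quotient $E\to E/G$ and whose complement has codimension $>2p$. Define
\[\IK_m^{G,(p)}(S,L):=\IK_m^{(p)}\big((S\times E)/G,L\big),\qquad\widehat{\IK}{}^G_m(S,L):=\prod_p\IK_m^{G,(p)}(S,L).\]
For a second choice $E'\subset W'$, consider the maps
\[(S\times E\times E')/G\to(S\times E\times W')/G\to(S\times E)/G.\]
They induce isomorphisms on $\IK^{(p)}_m$, by Proposition \ref{basic}(c) and by homotopy invariance. So the definition does not depend on $E$.

For $X$ smooth, we get $\widehat{K}^G_m(X):=\prod_pCH^p_G(X,m)$. When $m=0$, this is the completion of $K_0^G(X)$ at the augmentation ideal \cite{EG2}.

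\subsection{Computation for cones}\label{cone}
Let $Y$ be smooth and projective of dimension $d-1$, with an ample line bundle $\mathcal{L}$, and let $S$ be the affine cone. We claim that
\[\IK_0^{(p)}(S)=\begin{cases}CH^p(Y)\big/c_1(\mathcal{L})CH^{p-1}(Y)&\text{if }2p\leq d,\\0&\text{otherwise.}\end{cases}\]
This is the answer stated for $K_0$ in \cite[Subsection 4.4.4]{P}, where $c_1$ is given degree two.

Let $\iota$ be the inclusion of the vertex and let $j:U\to S$ be its complement. The cone is $\mathbb{A}^1$-contractible, so $a_{S*}j_!\one_U=0$. Hence $a_{S*}\I_S=\iota^*\I_S$ and $a_{U*}\one_U=\iota^*j_*\one_U$. In the triangle
\[\iota^!\I_S\to\iota^*\I_S\to\iota^*j_*\one_U,\]
the first term lies in $\M^{>d}$ and the second in $\M^{\leq d}$. Thus $a_{S*}\I_S=\sigma^{\leq d}a_{U*}\one_U$. The claim follows from Proposition \ref{point}, since $U$ is the $\mathbb{G}_m$-bundle of $\mathcal{L}^{-1}$.

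If $Y$ is a K3 surface, then $\IK_0^{(2)}(S)=0$, while $CH_1(S)=CH^2(U)$ is nonzero by Mumford's theorem on zero-cycles. The conjectural intersection Chow groups of \cite{CH2} surject onto Chow groups, so they differ from ours in this example.

\section{The decomposition theorem}\label{s5}

We use the notation of Subsection \ref{rel}.

\subsection{The lowest step of the filtration}

\begin{thm}\label{main}
Let $f:X\to S$ be any proper map with $X$ smooth. There is a canonical equivalence
\[\sigma^{\leq n-s}f_*\one_X\simeq\bigoplus_{a\in A}\I_{S_a}(L_a)\tw{-c_a}.\]
\end{thm}

We first recall the corresponding statement for Hodge modules. For $s=0$, it goes back to Borho--MacPherson \cite{BM}.

\begin{prop}\label{bm}
There is a canonical isomorphism
\[\cH^{n-s}(f_*\Q_X)[s-n]\cong\bigoplus_{a\in A}IC_{S_a}(L_a)\tw{-c_a}.\]
\end{prop}

\begin{proof}
The module $\cH^{n+s}(f_*\Q_X)$ is pure, so it is a sum of intersection complexes. Let $H$ be the variation which defines its summand with support $V$, and let $d=\dim V$.

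Consider ordinary cohomology sheaves of $f_*\Q_X$ at a general point of $V$. The lower perverse cohomology modules contribute only in degrees $<n+s-d$. The same is true of the summands of $\cH^{n+s}$ with larger support. Hence $H=R^{n+s-d}f_*\Q$ on a dense open subset of $V$. The fibers over this subset have dimension at most $\frac12(n+s-d)$. So $H=0$ unless $V=S_a$ is relevant. In that case, integration over the components gives $H=L_a(-e_a)$, where $e_a$ is the dimension of these fibers.

By duality, $\cH^{n-s}=\D(\cH^{n+s})(-n)$. The permutation local system $L_a$ is self-dual, and $n-\dim S_a-e_a=c_a$. Thus $\cH^{n-s}$ is the sum of the modules $IC_{S_a}(L_a)(-c_a)[\dim S_a]$. It remains to note that $\dim S_a+2c_a=n-s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The motive $f_*\one_X$ is $(n-s)$-visible by Corollary \ref{vis}. The cone of $\cH^{n-s}(f_*\Q_X)[s-n]\to f_*\Q_X$ lies in $\W^{>n-s}$ by \eqref{pure}. By \eqref{psi} and Proposition \ref{bm},
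\[\sigma^{\leq n-s}f_*\one_X\simeq\Psi_{n-s}(f_*\Q_X)\simeq\bigoplus_{a\in A}\Psi_{n-s}\big(IC_{S_a}(L_a)\tw{-c_a}\big).\]
Since $n-s=\dim S_a+2c_a$, the $a$th summand is $\Psi_{\dim S_a}(IC_{S_a}(L_a))\tw{-c_a}$. This is $\I_{S_a}(L_a)\tw{-c_a}$ by Proposition \ref{char}.
\end{proof}

\subsection{Semismall maps}

\begin{proof}[Proof of Theorem \ref{C}]
Here $s=0$, so $f_*\one_X\in\M^{\leq n}$. Theorem \ref{main} becomes
\begin{equation}\label{dec}
f_*\one_X\simeq\bigoplus_{a\in A}\I_{S_a}(L_a)\tw{-c_a}.
\end{equation}
Apply $K(S,-)$, and use \eqref{shift} for the graded statement. By naturality of the counit $\rho\Psi_n\to\mathrm{id}$, the realization of \eqref{dec} followed by the maps \eqref{counit} is the isomorphism of Proposition \ref{bm}. This is the compatibility with cycle maps.
\end{proof}

The proof also shows that \eqref{counit} is an equivalence for the pairs $(S_a,L_a)$.

We next describe the summands through correspondences, as proposed in \cite[Conjecture 5.1]{P}. The top dimensional components of the fibers form an \'etale cover of a dense open subset of $S_a$. Let $\pi_a:T_a\to S_a$ be \textit{any} proper map which extends this cover, with $T_a$ smooth and containing it densely. Let $T_a\xleftarrow{q}\Gamma_a\xrightarrow{p}X$ be a resolution of the closure of the tautological family of components.

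\begin{cor}\label{explicit}
Let $f$ be semismall. Then $\I_{S_a}(L_a)$ is a Chow motive, and
\[\IK_m(S_a,L_a)=\cP^{\leq0}_{\pi_a}K_m(T_a)\big/\widetilde{\cP}^{\leq0}_{\pi_a}K_m(T_a).\]
The same holds for $\gr^j$. Further, $\IK(S_a,L_a)$ is a direct summand of $K(T_a)$, and the restriction of $p_!q^*$ to this summand is the inclusion in Theorem \ref{C}.
\end{cor}

\begin{proof}
Write $\I_a=\I_{S_a}(L_a)$. It is a Chow motive by \eqref{dec}, so Theorem \ref{quot} applies.

The identity of $L_a$ extends to maps of Chow motives $\alpha:\I_a\to\pi_{a*}\one$ and $\beta:\pi_{a*}\one\to\I_a$. By adjunction, $\mathrm{End}(\I_a)=\Hom(\I_a,j_*L_a)=\mathrm{End}(L_a)$, so $\beta\alpha=\mathrm{id}$.

Since $f_*\one_X$ is $n$-visible, the map $p_!q^*\alpha:\I_a\tw{-c_a}\to f_*\one_X$ is determined by its realization. Up to shift, this realization is a map of semisimple Hodge modules whose source has strict support $S_a$. Its dual is therefore determined by its stalks at general points of $S_a$. There it is integration over the components of the fiber, which is the map used in Proposition \ref{bm}.
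\end{proof}

\begin{cor}\label{equi}
Let $G$ act on $X$ and $S$ as in Subsection \ref{eqdef}, and let $f$ be equivariant and semismall. Then $\widehat{K}^G_m(X)\cong\bigoplus_{a\in A}\widehat{\IK}{}^G_m(S_a,L_a)$.
\end{cor}

\begin{proof}
As $G$ is connected, it preserves each $S_a$. The map $(X\times E)/G\to(S\times E)/G$ is semismall, with relevant subvarieties $(S_a\times E)/G$ and the same integers $c_a$. Apply \eqref{dec} to it in weight $p$, and take the product over $p$.
\end{proof}

\subsection{Projective maps}
The next argument is a form of the classical splitting by a Lefschetz operator, see \cite{Del}.

\begin{prop}\label{split}
Let $f$ be projective, let $N$ be a direct summand of $f_*\one_X$, and let $t>0$. Assume that $\cH^k(\rho N)$ equals $\cH^k(f_*\Q_X)$ for $|k-n|\leq t$ and is zero otherwise. Assume also that $N$ lies in $\M^{\leq n+t}$ and is $(n-t)$-visible. Then
\[N\simeq N_{n-t}\oplus N'\oplus N_{n+t},\]
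where $\rho N_{n\pm t}$ is concentrated in degree $n\pm t$ and $\rho N'$ in the degrees $k$ with $|k-n|<t$. Moreover, $N_{n-t}=\sigma^{\leq n-t}N$.
\end{prop}

\begin{proof}
Let $\ell:N\to N\tw{t}$ be the component of the $t$th power of a relatively ample class. By the relative Hard Lefschetz theorem \cite{BBD}, $\cH^{n-t}(\rho\ell)$ is an isomorphism.

We have $N\tw{t}\in\M^{\leq n-t}$. Its realization lives in degrees $\leq n-t$, while $\rho N$ lives in degrees $\geq n-t$. By visibility,
\[\Hom(N\tw{t},N)=\Hom\big(\cH^{n-t}(\rho N\tw{t}),\cH^{n-t}(\rho N)\big).\]
Let $\lambda:N\tw{t}\to N$ correspond to the inverse of $\cH^{n-t}(\rho\ell)$. The same equality shows that $\lambda\ell\lambda=\lambda$. Thus $\varepsilon=\lambda\ell$ and $\varepsilon'=(\ell\lambda)\tw{-t}$ are idempotents of $N$. They act as the identity on $\cH^{n-t}$ and on $\cH^{n+t}$, respectively, and as zero in all other degrees.

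By \eqref{psi}, we have $N\in\M^{>n-t-1}$, so $N\tw{-t}\in\M^{>n-t}$. The composite $\varepsilon'\varepsilon$ factors through a map $N\tw{t}\to N\tw{-t}$, so it is zero. It follows that $\varepsilon$ and $(1-\varepsilon)\varepsilon'$ are orthogonal idempotents. Let $N_{n-t}$ and $N_{n+t}$ be their images.

The motive $N_{n-t}$ is a retract of $N\tw{t}$, so it lies in $\M^{\leq n-t}$. Its complement in $N$ is $(n-t)$-visible with realization in $\W^{>n-t}$, so it lies in $\M^{>n-t}$. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dthm}(a)]
The case $s=0$ is Theorem \ref{C}. For $s>0$, Proposition \ref{split} applies to $N=f_*\one_X$ and $t=s$, by \eqref{bounds} and Corollary \ref{vis}. So $\sigma^{\leq n-s}f_*\one_X\to f_*\one_X$ is split injective, and the claim follows from Theorem \ref{main}.
\end{proof}

\subsection{Artin--Tate maps}
A motive is \textit{mixed Tate} if it lies in the thick subcategory generated by the $\one(b)$. Call a compact motive $N$ on $S$ \textit{Artin--Tate} if there are a stratification of $S$ by smooth varieties and finite \'etale covers $u:S'\to S$ of the strata such that each $u^*N$ is mixed Tate. This property passes to retracts and twists.

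By localization, $f_*\one_X$ is Artin--Tate if each $X\times_SS'$ is stratified by products $S'\times\mathbb{A}^a\times\mathbb{G}_m^b$. For toric maps, one sees this using the torus orbits. Bott--Samelson resolutions are trivial over each Schubert cell, and their fibers are paved by affine spaces \cite{dCHL}.

\begin{prop}\label{tate}
If $N$ is Artin--Tate and $\rho N\in\W^{\leq w}$, then $N\in\M^{\leq w}$.
\end{prop}

\begin{proof}
By localization and the trace map, $N$ is an iterated extension of retracts of the motives $u_!u^*N$. The maps $u$ are quasi-finite, so $u_!$ preserves $\M^{\leq w}$. On Hodge modules, $u^*$ is right $t$-exact and does not raise weights, so it preserves $\W^{\leq w}$. We may therefore assume that $S$ is a smooth variety of dimension $d$ and that $N$ is mixed Tate.

By \eqref{bounds} for the identity map, $\one(b)\in\M^{\leq d-2b}\cap\M^{>d-2b-1}$. The functors $\sigma^{\leq v}$ are exact, so they define a finite filtration of $N$; it is Levine's weight filtration \cite{Le}. The cone $C_v$ of $\sigma^{\leq v-1}N\to\sigma^{\leq v}N$ is zero if $d-v$ is odd. If $v=d-2b$, it lies in the thick subcategory generated by $\one(b)$. Since $\map(\one,\one)=\Q$, it is then a finite sum of shifts of $\one(b)$.

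Assume that $N\neq0$, and let $v$ be maximal with $C_v\neq0$. Then $\rho C_v$ is a nonzero object of $\W^{>v-1}$. It is also the cone of $\rho\sigma^{\leq v-1}N\to\rho N$. If $v>w$, this cone lies in $\W^{\leq v-1}$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dthm}(b)]
Let $N$ be a direct summand of $f_*\one_X$ whose realization lives in degrees $k_0\leq k\leq k_1$. Both $N$ and $\D N$ are Artin--Tate, because $\D f_*\one_X=f_*\one_X\tw{n}$. By \eqref{pure} and Proposition \ref{tate}, $N\in\M^{\leq k_1}$ and $\D N\in\M^{\leq -k_0}$. By Corollary \ref{vis}, $N$ is $k_0$-visible.

We can therefore apply Proposition \ref{split} for $t=s,s-1,\dots,1$ in turn. We obtain $f_*\one_X\simeq\bigoplus_kN_k$ with $\rho N_k=\cH^k(f_*\Q_X)[-k]$. By the first paragraph, $N_k$ lies in $\M^{\leq k}$ and is $k$-visible. By \eqref{psi},
\begin{equation}\label{nk}
N_k\simeq\Psi_k\big(\cH^k(f_*\Q_X)[-k]\big),\qquad N_k\in\M^{\leq k}\cap\M^{>k-1}.
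\end{equation}

Let $H$ be the variation which defines the summand of $\cH^k(f_*\Q_X)$ with support $V$. On a dense open subset of $V$, it is a direct summand of an ordinary cohomology sheaf of $f_*\Q_X$. On a finite \'etale cover, it is thus an iterated extension of constant variations $\Q(b)$. It is pure, hence semisimple, so $H=L(-c)$ with $L$ of finite monodromy and $\dim V+2c=k$.

So $\cH^k(f_*\Q_X)[-k]$ is a sum of complexes $IC_V(L)\tw{-c}$ with $\dim V+2c=k$. By \eqref{nk} and Proposition \ref{char}, $N_k$ is the corresponding sum of motives $\I_V(L)\tw{-c}$. Further, \eqref{nk} gives $\sigma^{\leq w}f_*\one_X=\bigoplus_{k\leq w}N_k$. Both claims follow by applying $K(S,-)$.
\end{proof}

\section{Examples for the filtrations $P^{\leq\cdot}$ and $\mathbf{P}^{\leq\cdot}$}\label{s6}

In this section, we prove Theorem \ref{E}(a). We first recall the definitions in \cite[Sections 3 and 4]{P}.

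Let $Y\subset X$ be a subvariety. The group $P'^{\leq i}_f\gr^\cdot K_Y(X)$ is spanned by the images of the maps
\[\Phi_\Gamma:\gr^\cdot K_\cdot(T)\to\gr^\cdot K_Y(X).\]
Here $T$ is smooth and generically finite onto its image in $S$, and $\Gamma\in\gr_kG_0(T\times_SY)$ satisfies $2k\geq\dim X+\dim T-i$. For $\mathbf{P}'^{\leq i}_f$, one uses only the span of the classes of quasi-smooth schemes $\Gamma$ which surject onto $T$.

A class in $P'^{\leq i}_f$, respectively $\mathbf{P}'^{\leq i}_f$, belongs to $P^{\leq i}_f$, respectively $\mathbf{P}^{\leq i}_f$, if it satisfies the following condition:
\begin{itemize}
\item[$(*)$] For every subvariety $V\subsetneq S$ and every component $W$ of $f^{-1}(V)$, of codimension $c$ in $X$, its pullback to a resolution $\widetilde{W}$ lies in $P'^{\leq i+c}$ of the map $\widetilde{W}\to V$.
\end{itemize}
The subgroup $\widetilde{\mathbf{P}}^{\leq0}_f$ is the sum of the images of $\mathbf{P}^{\leq0}_f\gr^\cdot K_W(X)$ over all such $W$. For a resolution $f$, one sets $\gr^\cdot\mathbf{I}K_\cdot(S)=\mathbf{P}^{\leq0}_f/(\widetilde{\mathbf{P}}^{\leq0}_f\cap\ker f_*)$.

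\subsection{An example for $K_0$}
Let $X=\PP(\OO(-1)^{\oplus3}\oplus\OO)$ be the bundle of lines over $\PP^2$, and let $F\cong\PP^2$ be the section $\PP(\OO)$. Contracting $F$ gives a small resolution $f:X\to S$ of the projective cone over $\PP^2\times\PP^2$.

\begin{prop}\label{ex1}
The class $[F]\in\gr^3K_0(X)$ lies in $\mathbf{P}^{\leq-1}_f$ and in $\widetilde{\mathbf{P}}^{\leq0}_f\cap\ker f_*$.
\end{prop}

\begin{proof}
The fourfold $Y=\PP(\OO(-1)^{\oplus2}\oplus\OO)\subset X$ contains $F$ and is the preimage of the divisor $f(Y)$. Let $T$ be the blow-up of $Y$ along $F$, with exceptional divisor $E$. Let $\varphi:T\to F$ be induced by the bundle projection.

Blow up $T\times F$ along the graph of $\varphi$. Let $D$ be the exceptional divisor and let $E'$ be the preimage of $E\times F$. The graph is transverse to $E\times F$, so $\Gamma=D\cup E'$ is a connected normal crossing divisor. In particular, $\Gamma$ is projective and quasi-smooth of dimension $5$, and it surjects onto $T$.

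The maps $D\to T\to Y$ and $E'\to F\subset Y$ agree on $D\cap E'$. They define a map $\Gamma\to T\times_SY$. The image of $D$ has dimension $4$, and $E'$ maps birationally onto $E\times F$. So the class of $\Gamma$ in $\gr_5G_0(T\times_SY)$ is $[E\times F]$. For a fiber $\ell\cong\PP^1$ of $E\to F$,
\[\Phi_\Gamma[\ell]=(E\cdot\ell)[F]=-[F].\]
Since $2\cdot5=\dim X+\dim T+1$, we get $[F]\in\mathbf{P}'^{\leq-1}_f\gr^\cdot K_Y(X)$.

We check $(*)$ for $i=-1$. If $W=F$, the pullback lies in $\gr^3K_0(\PP^2)=0$. Any other $W$ is birational to $V$. The diagonal of $\widetilde{W}$ then shows that $P'^{\leq0}$ is the whole group, and we have $c\geq1$.

Thus $[F]$ lies in $\mathbf{P}^{\leq-1}_f\subset\mathbf{P}^{\leq0}_f$, with or without supports in $Y$. Finally, $f_*[F]=0$ in $\gr_2G_0(S)$, because $f(F)$ is a point.
\end{proof}

Since $X$ is projective, $[F]\neq0$ in $H^6(X)$. Since $f$ is small, the step $-1$ of the perverse filtration on cohomology is zero. So \cite[Theorem 1.1]{P} fails for both filtrations.

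The only relevant subvariety is $S$, so \cite[Conjecture 1.3]{P} predicts that $\gr^3K_0(X)\cong\gr^3\mathbf{I}K_0(S)$. The left side has dimension $3$. By Proposition \ref{ex1}, the right side has dimension at most $2$.

The scheme $\Gamma$ also contradicts \cite[Proposition 3.9]{P}, which is used there for the case of small maps.

\subsection{An example for $K_2$}
One could try to exclude the previous example by allowing fewer correspondences. This does not help in higher $K$-theory.

By Bloch \cite{Bl2}, there are an elliptic curve $C$ and a class $y\in K_2(C)$ with nonzero regulator in $H^1(C,\mathbb{R})$. The regulator factors through $\gr^0K_2(C)$ and vanishes on $K_2(\C)$. So the image of $y$ in $\gr^0K_2(C)$ does not come from $K_2(\C)$.

Let $X$ be the total space of $\mathcal{L}^{-1}\oplus\mathcal{L}^{-1}$, with $\mathcal{L}$ ample on $C$. Let $f:X\to S$ contract the zero section to a point $o$. This is a small resolution. Let $x\in\gr^0K_2(X)$ be the pullback of $y$.

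Take $V=\{o\}$ and $W=C$ in $(*)$. The only variety $T$ available over $V$ is a point, so $P'^{\leq i}\gr^0K_2(C)$ lies in the image of $K_2(\C)$ for every $i$. As $x|_C=y$, the class $x$ lies in no step of $P^{\leq\cdot}_f$. Allowing fewer correspondences only makes these steps smaller.

For this $f$, the map in \cite[Conjecture 5.1]{P} is induced by the inclusion $\mathbf{P}^{\leq0}_f\subset\gr^\cdot K_\cdot(X)$. It is therefore not surjective.

\end{document}
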